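\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\n{\mathfrak n}
\newcommand\m{\mathfrak m}
\newcommand\p{\mathfrak p}
\newcommand\z{\mathfrak z}
\newcommand\fl{\mathfrak l}
\newcommand\fb{\mathfrak b}
\newcommand\fu{\mathfrak u}
\newcommand\ft{\mathfrak t}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\cU{\mathcal U}
\newcommand\cZ{\mathcal Z}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\gr{\operatorname{gr}}
\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
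\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Commutative non-spherical homogeneous spaces]{Commutative quasi-affine homogeneous spaces need not be spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An affine homogeneous space of a connected reductive group is
spherical exactly when its invariant differential operators commute.
We show that this criterion does not extend to quasi-affine spaces.
Every simple group $G$ of rank at least four has a quasi-affine
homogeneous space of complexity $\rk G-3$, with an invariant volume
form and a finitely generated algebra of functions, whose invariant
differential operators form a polynomial ring. Two further theorems on
affine spaces also fail in the quasi-affine case. The transcendence
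degree of the center of the algebra of invariant operators can exceed
the rank of the space by any given number, and the algebra itself may
be neither noetherian nor finitely generated.
\end{abstract}

\section{Introduction}

\subsection{The problem}
The base field is $\C$. Let $G$ be a connected reductive group and
$X=G/H$ a homogeneous space. We are concerned with the algebra
$\cD(X)^G$ of invariant differential operators on $X$ and with the
Poisson algebra $\C[T^*X]^G$, which contains their symbols. The space
$X$ is called {\it commutative} if $\cD(X)^G$ is commutative.

Fix a Borel subgroup of $G$. The {\it complexity} $c(X)$ is the
transcendence degree of its field of invariants in $\C(X)$. The {\it
rank} $\rk X$ is the rank of the lattice of its weights in $\C(X)$.
Spaces of complexity zero are called {\it spherical}. For affine $X$,
that is, for reductive $H$, the following facts are known.
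\begin{itemize}
\item[(A)] $X$ is commutative if and only if it is spherical.
\item[(B)] The center of $\cD(X)^G$ is a polynomial ring in $\rk X$
variables.
\item[(C)] The algebras $\cD(X)^G$ and $\C[T^*X]^G$ are finitely
generated and noetherian.
\end{itemize}
For (A) and its history see \cite{Vinberg} and \cite[\S25]{Timashev}.
Statement (B) is due to Knop \cite{Knop94}, and (C) follows from
Hilbert's theorem on invariants. Knop also proved that $\cD(X)^G$ is a
polynomial ring in $\rk X$ variables for every spherical $X$, affine
or not.

Statement (A) has a geometric explanation. For any $X$ the field
$\C(T^*X)^G$ has transcendence degree $2c(X)+\rk X$, and its Poisson
center has transcendence degree $\rk X$, see \cite{Knop90}. If $X$ is
affine, this field is the fraction field of $\C[T^*X]^G$. Losev
\cite[Theorem 1.2.9]{Losev} proved the latter property for a class of
affine Hamiltonian varieties containing all smooth symplectic ones.

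The question is whether (A)--(C) hold for {\it quasi-affine} $X$. This
is the setting in which sphericity is equivalent to $\C[X]$ being
multiplicity free, so (A) would say that commutativity of the
invariant operators detects multiplicity one. Panyushev
\cite{Panyushev24} has studied $\C[T^*X]^G$ in this generality, taking
finite generation as a hypothesis. Recent finiteness theorems for
functions on cotangent bundles, such as that of Kononenko
\cite{Kononenko}, deal with spherical varieties. We know of no
published proof of, or counterexample to, (A), (B) or (C) for
quasi-affine homogeneous spaces. We show that all three are false.

\subsection{Main theorems}
Let $G$ be semisimple and simply connected, with set of simple roots
$\Pi$. We view subsets of $\Pi$ as subdiagrams of the Dynkin diagram.

\begin{theorem}\label{thm:main}
Let $I\subsetneq\Pi$ have $n$ vertices and $k\geqslant1$ connected
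components, each with at least three vertices. There is a connected
solvable subgroup $H\subset G$ such that $X=G/H$ has the following
properties.
\begin{enumerate}
\item $X$ is quasi-affine, it has a $G$-invariant volume form, and
$\C[X]$ is finitely generated.
\item $\rk X=\rk G$ and $c(X)=n-k-1>0$.
\item $\cD(X)^G$ is a polynomial ring in $\rk G+k-1$ variables, and
$\gr\cD(X)^G=\C[T^*X]^G$.
\end{enumerate}
Assertion {\rm(3)} also holds for the invariant operators on any
$G$-equivariant line bundle over $X$.
\end{theorem}

Removing an end vertex from a connected diagram, we disprove (A).

\begin{corollary}\label{cor:A}
A simple group $G$ of rank at least four has a quasi-affine
commutative homogeneous space $X$ with $c(X)=\rk G-3$. The algebra
$\C[T^*X]^G$ has transcendence degree $\rk G$, while the field
$\C(T^*X)^G$ has transcendence degree $3\rk G-6$.
\end{corollary}

\begin{example}\label{ex:SL5}
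In $G=\operatorname{SL}_5$ let $H$ be generated by the matrices
$$\operatorname{diag}(a^{11},a,a^{-9},a^{-19},a^{16}),\qquad
a\in\C^\times,$$
and the upper unitriangular matrices $(u_{ij})$ with
$u_{12}=u_{23}=u_{34}$. Then $X=G/H$ has dimension $15$, and a Borel
subgroup has dimension $14$. So $X$ is not spherical. It is
quasi-affine, and $\cD(X)^G$ is isomorphic to the center of the
enveloping algebra of $\mathfrak{gl}_4$.
\end{example}

Taking $I$ of type $kA_3$ in $A_{4k-1}$, we disprove (B).

\begin{corollary}\label{cor:B}
For $k\geqslant2$ the group $G=\operatorname{SL}_{4k}$ has a
quasi-affine homogeneous space $X$ for which the center of $\cD(X)^G$
has transcendence degree $\rk X+k-1$.
\end{corollary}

The next theorem disproves (C). It applies to
$(\operatorname{SL}_2)^4$ and to every simple group of rank at least
seven.

\begin{theorem}\label{thm:noeth}
Suppose that $\Pi$ contains four pairwise orthogonal roots. Then a
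maximal unipotent subgroup of $G$ contains a subgroup $H$ of
codimension two with the following property. For the quasi-affine
space $X=G/H$, the algebra $\cD(X)^G$ is not finitely generated and is
neither left nor right noetherian. The algebra $\C[T^*X]^G$ is not
noetherian either.
\end{theorem}

\begin{remark}
A Poisson-commutative subalgebra of $\C[T^*X]^G$ has transcendence
degree at most $c(X)+\rk X$. The Mishchenko--Fomenko conjecture for
geodesic flows leads to the question whether this bound is attained,
see \cite{BJ,Panyushev24}. By Corollary~\ref{cor:A} the answer is
negative for quasi-affine $X$. The conjecture itself concerns compact
homogeneous spaces, whose complexifications are affine, and our
results do not decide it. Nor do we decide (A) for simple groups of
rank two or three.
\end{remark}

\subsection{Outline of the method}
Let $U$ be a maximal unipotent subgroup of a reductive group $L$. A
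subgroup $N$ between $(U,U)$ and $U$ is given by a vector space $Z$
with one linear function $z_i$ for each simple root. Away from the
hyperplanes $z_i=0$, Kostant's slice theorem identifies the invariants
on $T^*(L/N)$ with symmetric tensors on $Z$ whose coefficients depend
on the Casimir functions.

The main step is to find what regularity along the hyperplanes means.
The leading form of a regular invariant must remain regular on a cover
of $Z$ ramified to order $m_i$ over $z_i=0$. Here $m_i$ is the size of
the Weyl group orbit of the $i$-th fundamental coweight. For suitable
$Z$ we can take this cover to be a cone over a canonically polarized
manifold or over an elliptic curve. Such a cone has no symmetric
tensors of negative weight, and those of weight zero are polynomials
in the Euler field. So, if we enlarge $N$ by a one-dimensional torus
that scales $Z$, only the obvious invariants survive. Finally, we take
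$L$ to be a Levi subgroup of $G$. Its center lets us adjust the torus
so that the resulting space is quasi-affine.

The absence of operators of negative weight on a cone, and the failure
of finiteness that it causes, were discovered by Bernstein, Gelfand
and Gelfand for the cubic cone \cite{BGG}. The end of the proof of
Theorem~\ref{thm:noeth} follows their argument. For the relation with
symmetric tensors on the base of the cone see also \cite{Mallory}.
Subgroups of $\C^n$ cut out by general linear equations go back to
Nagata \cite{Nagata}, and invariants of $(U,U)$ were studied in
\cite{Panyushev10}.

\section{Invariants of subgroups containing $(U,U)$}\label{sec:inv}
Subsection~\ref{ss:notation} introduces the groups $N$ and their
algebras of invariants $R$. In Subsection~\ref{ss:generic} we compute
a localization of $R$. Subsection~\ref{ss:boundary} describes the
conditions that cut $R$ out of it. In Subsection~\ref{ss:vanishing} we
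find all invariants of nonpositive weight in two cases.

Throughout this section $L$ is a connected reductive group.

\subsection{The groups $N$}\label{ss:notation}
Identify $\fl$ with $\fl^*$ by a nondegenerate invariant symmetric
form $(\cdot,\cdot)$. Fix a Borel subgroup $B=TU$, with simple roots
$\alpha_1,\dots,\alpha_n$ and Weyl group $W$. Choose root vectors
$e_i,f_i$ of weights $\alpha_i,-\alpha_i$ with $(e_i,f_i)=1$. Then
$([e_i,f_i],h)=\alpha_i(h)$ for $h\in\ft$. Define
$\omega_i\in\ft\cap[\fl,\fl]$ by $\alpha_j(\omega_i)=\delta_{ij}$ and
put
$$\rho^\vee=\omega_1+\dots+\omega_n,\qquad m_i=\#W\omega_i,\qquad
C=\C[\fl]^L\cong\C[\ft]^W.$$
Let $\chi:\fl\to\Spec C$ be the quotient map.

Let $\tau:U\to\C^n$ be the homomorphism that sends $\exp(te_i)$ to $t$
times the $i$-th basis vector. Its kernel is $(U,U)$. Let
$Z\subset\C^n$ be a subspace not contained in a coordinate hyperplane,
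and let $Z^\perp$ be its annihilator under the standard pairing. Put
$$N=\tau^{-1}(Z^\perp),\qquad
V=\n^\perp=\Big\{\sum_i z_if_i+b\ \Big|\ z\in Z,\ b\in\fb\Big\},
\qquad R=\C[V]^N.$$
Thus $R=\C[T^*(L/N)]^L$. The group $N$ is normal in $U$, and
$U/N\cong Z^*$.

The element $\rho^\vee$ normalizes $\n$. It defines gradings on
$\C[V]=S(\fl/\n)$ and on $R=\bigoplus_dR_d$, and we call $d$ the {\it
weight}. The functions $z_i=(e_i,\cdot)$ have weight $1$. The elements
of $C$ and the functions $\theta_i=(\omega_i,\cdot)$ have weight $0$.

For an open set $\Omega\subset Z$, let $V_\Omega$ be its preimage
under $z:V\to Z$, and put $\cR(\Omega)=\C[V_\Omega]^N$. This is a
quasi-coherent sheaf on $Z$. Let $Z_i\subset Z$ be the hyperplane
$z_i=0$, and let $Z^\circ$ be the complement of all the $Z_i$.

\subsection{Invariants away from the hyperplanes}\label{ss:generic}
Let $u\in U$, $\tau(u)=(t_1,\dots,t_n)$ and $x\in V$. The elements $x$
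and $ux$ have the same coordinates $z_i$, and their $\ft$-components
differ by $\sum t_iz_i[e_i,f_i]$. Hence the functions
$p_i=\theta_i/z_i$ satisfy
\begin{equation}\label{eq:p}
p_i(ux)=p_i(x)+t_i.
\end{equation}
Write $q(x)\in Z^*$ for the class of $(p_1(x),\dots,p_n(x))$ modulo
$Z^\perp$.

We use Kostant's theorem \cite{Kostant63}, \cite[Theorem
1.2]{Kostant78} in the following form: for $f=\sum f_i$, the map
$\chi:f+\fb\to\Spec C$ is a trivial principal $U$-bundle.

\begin{lemma}\label{lem:generic}
The map $(z,\chi):V_{Z^\circ}\to Z^\circ\times\Spec C$ is a trivial
principal $U$-bundle, and $(z,q,\chi)$ induces an isomorphism
$$V_{Z^\circ}/N\cong Z^\circ\times Z^*\times\Spec C.$$
\end{lemma}
\begin{proof}
For $z\in Z^\circ$ a unique element of the maximal torus of the
adjoint group takes $f$ to $\sum z_if_i$. It depends regularly on $z$,
normalizes $U$, and preserves $\fb$ and $\chi$. So the first claim
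follows from Kostant's theorem. By \eqref{eq:p}, the map in the second
claim is a morphism of principal $Z^*$-bundles over
$Z^\circ\times\Spec C$. Therefore it is an isomorphism.
\end{proof}

We may now regard sections of $\cR$ as functions on open subsets of
$T^*Z=Z\times Z^*$, polynomial along $Z^*$, with coefficients in $C$.
The degree along $Z^*$ is called the {\it order}, and the homogeneous
part of highest order is the {\it leading form}. Linear functions on
$Z$ have weight $1$, and linear functions on $Z^*$ have weight $-1$.
The invariant
$$E=(\rho^\vee,\cdot)=\sum_i z_ip_i\in R_0$$
is the symbol of the Euler vector field of $Z$. In particular, $E$ is
transcendental over $C$.

\subsection{Regularity along the hyperplanes}\label{ss:boundary}
\begin{definition}
The subspace $Z$ is {\it general} if $c=\dim Z\geqslant2$ and any $c$
of the functions $z_i$ are linearly independent on $Z$.
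\end{definition}

Assume that $Z$ is general. For each $i$ choose linear coordinates
$y_1=z_i,y_2,\dots,y_c$ on $Z$, with dual coordinates $q_1,\dots,q_c$
on $Z^*$. Write $y'=(y_2,\dots,y_c)$ and $q'=(q_2,\dots,q_c)$. Let
$\nu_i$ be the monomial valuation of $\C(T^*Z)$ given by
$$\nu_i(y_1)=1,\qquad \nu_i(q_1)=-1+\frac1{m_i},\qquad
\nu_i(y_a)=\nu_i(q_a)=0\quad(a\geqslant2).$$
Let $\cT(\Omega)$ consist of the regular functions $\sigma$ on
$T^*\Omega$ such that $\nu_i(\sigma)\geqslant0$ whenever $Z_i$ meets
$\Omega$. The inequality says that the coefficient of
$q_1^j(q')^\beta$ in $\sigma$ vanishes along $Z_i$ to order at least
$j-\lfloor j/m_i\rfloor$.

\begin{proposition}\label{prop:boundary}
The leading form of any element of $\cR(\Omega)$ belongs to
$C\otimes\cT(\Omega)$. If $\Omega$ meets at most one of the
hyperplanes $Z_i$, then every nonzero element of $C\otimes\cT(\Omega)$
that is homogeneous along $Z^*$ is such a leading form.
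\end{proposition}
\begin{proof}
Fix $i$ and write $m=m_i$. Let $D\subset V$ be the hyperplane $z_i=0$.
The proof has three steps.

{\it Step 1. Functions on $D$.} The hyperplane $D$ lies in the maximal
parabolic subalgebra whose Levi factor $\fl_i$ is obtained by omitting
$\alpha_i$. Let $W_i$ be the Weyl group of $\fl_i$. The projection to
$\fl_i$ turns the elements of $C_i=\C[\fl_i]^{L_i}\cong\C[\ft]^{W_i}$
into functions on $D$. Restriction of $C$ to $D$ is then the inclusion
$C\subset C_i$, and $\theta_i|_D$ is the element $(\omega_i,\cdot)$ of
$C_i$.

Apply Lemma~\ref{lem:generic} to $L_i$ and $Z_i\subset\C^{n-1}$. We
have
$$q_a=\sum_j\frac{\partial z_j}{\partial y_a}\,p_j.$$
For $a\geqslant2$ this sum does not involve $p_i$. So $q_a$ has no
pole along $D$, and its restriction is the corresponding coordinate on
$Z_i^*$. By the lemma, $C_i$ embeds into $\C(D)$, and the restrictions
of $y',q'$ are algebraically independent over $C_i$. Let
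$K\subset\C(D)$ be the subfield generated by $C_i,y',q'$.

The function $\vartheta=y_1q_1$ has no pole along $D$, and
$\vartheta|_D=\theta_i|_D$. The minimal polynomial of this restriction
over the fraction field of $C$ is
$$\Phi(\xi)=\prod_{\mu\in W\omega_i}\big(\xi-(\mu,\cdot)\big)\in
C[\xi].$$
It is monic of degree $m$.

{\it Step 2. One more invariant.} Since $\Phi(\vartheta)$ vanishes on
$D$, the invariant $w=\Phi(\vartheta)/y_1$ has no pole along $D$. We
claim that $w|_D$ is transcendental over $K$.

The element $\exp(te_i)$ preserves $D$. It lies in the unipotent
radical of our parabolic subgroup, so it fixes $C_i$. By \eqref{eq:p},
it fixes $y_1,y',q'$ and replaces $q_1$ with $q_1+t$. Hence it fixes
$K$ pointwise and replaces $w$ with $\Phi(\vartheta+ty_1)/y_1$. The
restriction of the latter function to $D$ is
$w|_D+t\Phi'(\vartheta|_D)$. As $\Phi$ is separable,
$\Phi'(\vartheta|_D)\neq0$. So $w|_D$ has infinitely many conjugates
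over $K$, which proves the claim.

Together with Step 1, this shows that the restrictions to $D$ of
\begin{equation}\label{eq:basis}
\vartheta^aw^b(q')^\beta,\qquad 0\leqslant a<m,\quad b\geqslant0,\quad
\beta\in\mathbb Z_{\geqslant0}^{c-1},
\end{equation}
are linearly independent over $C\otimes\C(Z_i)$.

{\it Step 3. Expansion.} The leading form of the element
\eqref{eq:basis} is
\begin{equation}\label{eq:leading}
y_1^{\,j-\lfloor j/m\rfloor}q_1^j(q')^\beta,\qquad j=a+mb.
\end{equation}
Thus the elements \eqref{eq:basis} form a basis of
$(C\otimes\C(Z))[q_1,\dots,q_c]$ over $C\otimes\C(Z)$, compatible with
the filtration by order.

Expand $F\in\cR(\Omega)$ in this basis, assuming that $\Omega$ meets
$Z_i$. Suppose that some coefficient has a pole along $Z_i$, and let
$e>0$ be the largest pole order. Then $y_1^eF$ vanishes on $D$.
Restricting its expansion to $D$ gives a nontrivial linear relation,
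contrary to Step 2. So no coefficient has a pole along $Z_i$. By
\eqref{eq:leading}, the leading form of $F$ has no pole along $Z_i$
and satisfies $\nu_i\geqslant0$. Since $i$ was arbitrary, the first
assertion follows.

If $\Omega$ meets no $Z_j$ with $j\ne i$, then the functions
\eqref{eq:basis} belong to $\cR(\Omega)$, and their leading forms
generate $\cT(\Omega)$ over $\C[\Omega]$. This proves the second
assertion.
\end{proof}

\subsection{Invariants of nonpositive weight}\label{ss:vanishing}
We need two classical results.
\begin{itemize}
\item[(K)] If $Y$ is a projective manifold with ample canonical
bundle, then $H^0(Y,S^jT_Y)=0$ for $j>0$, see \cite{Kobayashi}.
\item[(At)] If $\cE$ is a nonsplit extension of $\cO_Y$ by $\cO_Y$ on
an elliptic curve $Y$, then $\dim H^0(Y,S^j\cE)=1$ for $j\geqslant0$,
see \cite[Theorems 5 and 9]{Atiyah}.
\end{itemize}

\begin{proposition}\label{prop:vanishing}
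Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $[\fl,\fl]$ is simple of rank $n\geqslant3$, and
$Z=\{z_1+\dots+z_n=0\}$;
\item[(b)] $[\fl,\fl]=(\mathfrak{sl}_2)^4$, and $Z\subset\C^4$ is a
general plane.
\end{itemize}
Then $R_d=0$ for $d<0$, and $R_0=C[E]$.
\end{proposition}
\begin{proof}
In both cases $Z$ is general. Put $m=n+1$ in case (a) and $m=2$ in
case (b). Then $m\leqslant m_i$ for all $i$. Indeed, in case (a) the
vectors of $W\omega_i$ span an $n$-dimensional space and have sum
zero, so there are at least $n+1$ of them.

Consider the cone
$$\widetilde Z=\{v\in\C^n\mid(v_1^m,\dots,v_n^m)\in Z\}$$
and its projectivization $Y$. In case (a), $Y$ is the Fermat
hypersurface of degree $n+1$ in $\PP^{n-1}$, with canonical bundle
$\cO_Y(1)$. In case (b), $Y$ is a smooth intersection of two quadrics
in $\PP^3$, hence an elliptic curve. The vector fields on
$\widetilde Z\setminus0$ that are invariant under scaling form the
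Atiyah bundle $\cE$ of $\cO_Y(-1)$. It fits into a sequence
\begin{equation}\label{eq:atiyah}
0\to\cO_Y\to\cE\to T_Y\to0,
\end{equation}
which does not split because $c_1(\cO_Y(1))\neq0$.

Let $\sigma\in\cT(Z)$ be homogeneous of order $l$ and weight
$d\leqslant0$. Lift it, as a rational symmetric tensor, along the
finite map $\widetilde Z\to Z$. This map is \'etale over $Z^\circ$. At
a general point over $Z_i$ the functions $v_i,y'$ are local
coordinates, with $y_1=v_i^m$ and
$\partial_{y_1}=m^{-1}v_i^{1-m}\partial_{v_i}$. So the tensor
$y_1^e\partial_{y_1}^j$ lifts to a regular one if
$e\geqslant j(1-1/m)$. This holds for all terms of $\sigma$, since
$m\leqslant m_i$. The lift is thus regular in codimension one, and
therefore on the whole smooth variety $\widetilde Z\setminus0$. It is
a section of $S^l\cE\otimes\cO_Y(md)$.

By \eqref{eq:atiyah}, this bundle has a filtration with quotients
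$S^jT_Y\otimes\cO_Y(md)$, $0\leqslant j\leqslant l$. In case (a), by
(K), such a quotient has nonzero sections only for $j=d=0$. In case
(b) the quotients have no sections for $d<0$, and for $d=0$ we use
(At). In both cases the bundle has no sections if $d<0$, and at most a
one-dimensional space of sections if $d=0$. Hence $\sigma=0$ if $d<0$,
and $\sigma\in\C E^l$ if $d=0$.

By Proposition~\ref{prop:boundary}, it follows that $R_d=0$ for $d<0$
and that the leading form of a nonzero $F\in R_0$ is $aE^l$ with
$a\in C$. The element $F-aE^l\in R_0$ has smaller order. Induction on
the order gives $F\in C[E]$.
\end{proof}

\section{Passing to a Levi subgroup}\label{sec:levi}
In Subsection~\ref{ss:symbols} we recall how invariant operators are
described by enveloping algebras. Subsection~\ref{ss:induction}
transfers results from a Levi subgroup to the whole group.

\subsection{Operators and symbols}\label{ss:symbols}
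Let $H$ be a connected subgroup of a reductive group $G$. Letting the
enveloping algebra $\cU(\g)$ act on $G$ by left invariant operators,
one obtains the standard identifications
$$\cD(G/H)^G=\big(\cU(\g)/\cU(\g)\h\big)^{\h},\qquad
\C[T^*(G/H)]^G=S(\g/\h)^{\h}=\C[\h^\perp]^H.$$
The product on the left is induced by that of $\cU(\g)$. By the
Poincar\'e--Birkhoff--Witt theorem, taking symbols embeds
$\gr\cD(G/H)^G$ into $\C[\h^\perp]^H$. We say that {\it all symbols
lift} if this embedding is surjective.

For operators on an equivariant line bundle one replaces $\h$, in the
ideal $\cU(\g)\h$, by $\{\xi-\psi(\xi)\mid\xi\in\h\}$, where $\psi$ is
the differential of a character of $H$. The symbols lie in the same
algebra $\C[\h^\perp]^H$.

\subsection{Parabolic induction}\label{ss:induction}
Let $P=L\ltimes P_u$ be a parabolic subgroup of $G$, let $H_L\subset
L$ be a connected subgroup, and put $H=H_L\ltimes P_u$. Then
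$\h^\perp=\m\oplus\p_u$, where $\m$ is the orthogonal complement of
$\h_L$ in $\fl$.

\begin{lemma}\label{lem:levi}
Suppose that $\chi:\m\to\Spec\C[\fl]^L$ is dominant. Then the
projection $\h^\perp\to\m$ induces an isomorphism
$\C[\m]^{H_L}\cong\C[\h^\perp]^H$. If all symbols lift for $L/H_L$,
then all symbols lift for $G/H$, and
$\cD(L/H_L)^L\cong\cD(G/H)^G$. The same holds for operators on
corresponding line bundles.
\end{lemma}
\begin{proof}
The function $x\mapsto\det(\ad x|_{\p_u})$ is a nonzero element of
$\C[\fl]^L$. So it does not vanish at a general $x\in\m$. For such $x$
the orbit $P_ux$ is open in $x+\p_u$. It is also closed, being an
orbit of a unipotent group on an affine variety. Thus $P_ux=x+\p_u$
(compare the proof of \cite[Lemma 5.6.1]{Losev}). Every
$P_u$-invariant polynomial on $\h^\perp$ therefore factors through
$\m$, and the first claim follows.

We have $[\p_u,\cU(\fl)]\subset\cU(\g)\p_u$. So the inclusion
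$\cU(\fl)\subset\cU(\g)$ induces a filtered homomorphism
$\cD(L/H_L)^L\to\cD(G/H)^G$. On symbols it is the restriction of the
isomorphism just obtained. If all symbols lift for $L/H_L$, its
associated graded map is bijective, and so is the homomorphism itself.
Twisting by a character of $H_L$ does not affect this argument.
\end{proof}

\section{Commutative spaces}\label{sec:comm}
We define the subgroup $H$ of Theorem~\ref{thm:main} in
Subsection~\ref{ss:H}. Assertions (1) and (2) are checked in
Subsection~\ref{ss:geometry}, and assertion (3) in
Subsection~\ref{ss:operators}.

From now on $G$ is semisimple and simply connected, with Borel
subgroup $TU_G$ and opposite Borel subgroup $B^-=TU^-$. For
$I\subset\Pi$ we denote by $P=L\ltimes P_u$ the standard parabolic
subgroup whose Levi factor has simple roots $I$. The notation of
Section~\ref{sec:inv} refers to this $L$, with the restriction of the
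Killing form. In particular, $U_G=U\ltimes P_u$.

\subsection{The subgroup}\label{ss:H}
Let $I=I_1\sqcup\dots\sqcup I_k$ be as in Theorem~\ref{thm:main}. Put
$$Z=\Big\{z\in\C^n\ \Big|\ \sum_{\alpha_i\in I_j}z_i=0\text{ for }
j=1,\dots,k\Big\}.$$
So $\n$ is spanned by $[\fu,\fu]$ and the $k$ elements
$\sum_{\alpha_i\in I_j}e_i$.

Define $\zeta\in\z(\fl)$ by $\alpha(\zeta)=0$ for $\alpha\in I$ and
$\alpha(\zeta)=1$ for $\alpha\in\Pi\setminus I$. Let $\kappa$ be the
sum of the roots of $\p_u$. This is a dominant weight with
$\kappa(\rho^\vee)=0$ and $\kappa(\zeta)>0$. Put
$$s=\rho^\vee-r\zeta,\qquad
r=\frac{\tr(\ad\rho^\vee|_{\n})}{\kappa(\zeta)}\in\mathbb Q_{>0}.$$
Let $S\subset T$ be the one-dimensional torus with Lie algebra $\C s$.
It normalizes $N$ and acts on $U/N\cong Z^*$ by scalars, through a
nontrivial character. Finally, put
$$H_L=S\ltimes N,\qquad H=H_L\ltimes P_u,\qquad X=G/H.$$
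For $G=\operatorname{SL}_5$ and $I=\{\alpha_1,\alpha_2,\alpha_3\}$ one
gets $r=2$ and $10s=\operatorname{diag}(11,1,-9,-19,16)$. This is
Example~\ref{ex:SL5}.

\subsection{The geometry of $X$}\label{ss:geometry}
\begin{lemma}\label{lem:quasiaffine}
$X$ is quasi-affine and has an invariant volume form.
\end{lemma}
\begin{proof}
By the choice of $r$, the trace of $\ad s$ on $\h$ is zero. So the
connected group $H$ is unimodular, and $X$ has an invariant volume
form.

Let $\delta$ be the sum of the positive roots of $\g$. Then
$$\delta(s)=\tr(\ad s|_{\h})+\dim Z>0,\qquad
\kappa(s)=-r\kappa(\zeta)<0.$$
Hence some combination $\lambda$ of $\delta$ and $\kappa$ with
positive integer coefficients is trivial on $S$. The weight $\lambda$
is strictly dominant. The stabilizer of a highest vector of weight
$\lambda$ is therefore the solvable group $Q=\ker\lambda\ltimes U_G$,
which contains $H$. The orbit $G/Q$ is quasi-affine. Homogeneous
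spaces of solvable linear groups are affine, so $Q/H$ is affine and
$G/H\to G/Q$ is an affine morphism. Thus $G/H$ is quasi-affine.
\end{proof}

\begin{lemma}\label{lem:complexity}
$c(X)=n-k-1$ and $\rk X=\rk G$.
\end{lemma}
\begin{proof}
Restrict to the open cell $B^-\times U_G$ of $G$. A rational
$B^-$-eigenfunction on $X$ has the form $\lambda(b)\varphi(u)$. Here
$\lambda$ is a character of $B^-$, and $\varphi$ is a rational
function on $U_G/NP_u\cong Z^*$ whose $S$-weight cancels $\lambda|_S$.
For $\lambda=0$ we obtain the function field of $\PP(Z^*)$, which has
transcendence degree $n-k-1$. Since $S$ acts nontrivially on $Z^*$,
the characters $\lambda$ that occur form a subgroup of finite index.
\end{proof}

\begin{lemma}\label{lem:fg}
The algebra $\C[X]$ is finitely generated.
\end{lemma}
\begin{proof}
A rational $G$-algebra is finitely generated if its algebra of
$U^-$-invariants is, see \cite[\S16]{Grosshans}. On the open cell, the
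left $U^-$-invariant regular functions on $G$ are spanned by the
products $\lambda(b)\varphi(u)$ with $\lambda$ dominant and
$$e_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}\varphi=0\qquad
(\alpha\in\Pi).$$
Here the root vectors $e_\alpha$ act on $\C[U_G]$ by infinitesimal
left translations. This description is dual to the usual presentation
of a simple $\g$-module as a cyclic module over the Lie algebra of
$U_G$.

If $\varphi$ is invariant under the normal subgroup $(U,U)P_u$, it is
a polynomial in the coordinates $t_1,\dots,t_n$ of $\tau$. The
equations then say that
$\deg_{t_i}\varphi\leqslant\langle\lambda,\alpha_i^\vee\rangle$. So
the invariants of $U^-\times(U,U)P_u$ form a polynomial ring in the
fundamental characters $a_\alpha$, $\alpha\in\Pi$, and the products
$a_{\alpha_i}t_i$ (compare \cite{Panyushev10}).

The $k$ factors of $N/(U,U)\cong\C^k$ act linearly on disjoint sets of
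these variables. By Weitzenb\"ock's theorem, the invariants of a
linear action of the additive group are finitely generated. Hence so
are the invariants of $N$, being a tensor product of such algebras.
Taking invariants of the torus $S$, we see that $\C[X]^{U^-}$ is
finitely generated.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ss:operators}
Only assertion (3) remains. Write
$\rho^\vee=\rho_1^\vee+\dots+\rho_k^\vee$ according to the simple
ideals of $\fl$, and put $E_j=(\rho^\vee_j,\cdot)$. The algebra $R$ is
the tensor product of $\C[\z(\fl)]$ and of $k$ algebras covered by
Proposition~\ref{prop:vanishing}(a). No factor has elements of
negative weight. Therefore
$$\C[V]^{H_L}=R_0=C[E_1,\dots,E_k],$$
and the $E_j$ are algebraically independent over $C$.

The space $\m=\h_L^\perp$ is the hyperplane of $V$ on which
$$(s,\cdot)=E_1+\dots+E_k-r(\zeta,\cdot)$$
vanishes. Since $(s,\zeta)=-r(\zeta,\zeta)\neq0$, we have
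$V=\m\oplus\C\zeta$ as $H_L$-modules. Hence
\begin{equation}\label{eq:m}
\C[\m]^{H_L}=R_0/R_0\cdot(s,\cdot)\cong C[E_1,\dots,E_{k-1}].
\end{equation}

Let $\cZ(\fl)$ be the center of $\cU(\fl)$. It is a polynomial ring in
$\rk G$ variables, and $\gr\cZ(\fl)=C$. The elements $\rho_j^\vee$
commute with one another and satisfy $[\rho^\vee_j,\h_L]\subset\n$. So
we get a filtered homomorphism from a polynomial ring,
$$\cZ(\fl)[x_1,\dots,x_{k-1}]\to\cD(L/H_L)^L,\qquad
x_j\mapsto\rho_j^\vee.$$
By \eqref{eq:m}, it induces an isomorphism of its associated graded
source with $\C[\m]^{H_L}$. Thus it is an isomorphism, and all symbols
lift for $L/H_L$. Characters of $H$ are trivial on $NP_u$, so the same
argument applies to any equivariant line bundle.

It remains to verify the hypothesis of Lemma~\ref{lem:levi}. Fix
$z\in Z^\circ$. By Lemma~\ref{lem:generic}, $\chi$ maps
$\sum z_if_i+\fb$ onto $\Spec C$. The element $\exp(te_1)$ preserves
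this affine space and the map $\chi$, and it changes $(s,\cdot)$ by
$tz_1$. So every fiber of $\chi$ meets $\m$. Lemma~\ref{lem:levi} now
gives assertion (3).\qed

\section{A non-noetherian algebra of invariant operators}
Let $I\subset\Pi$ consist of four pairwise orthogonal roots, let
$Z\subset\C^4$ be a general plane, and put $H=N\ltimes P_u$. The space
$X=G/H$ is quasi-affine because $H$ is unipotent. Now $U\cong\C^4$,
$N\cong\C^2$, and $m_i=2$ for all $i$.

In Subsection~\ref{ss:line} we show that $R_1$ has infinite rank over
$R_0$. In Subsection~\ref{ss:lift} we prove that all symbols lift.
Subsection~\ref{ss:end} completes the proof of
Theorem~\ref{thm:noeth}.

\subsection{Sheaves on the projective line}\label{ss:line}
The sections of weight $d$ over conical open subsets of $Z\setminus0$
define quasi-coherent sheaves $\cR_d$ and $\cT_d$ on $\PP^1=\PP(Z)$.
Let $\cT^l_d$ be the part of $\cT_d$ that is homogeneous of order $l$.
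The preimage of $0\in Z$ has codimension two in $V$, so
$H^0(\PP^1,\cR_d)=R_d$. By Proposition~\ref{prop:boundary}, the order
filtration of $\cR_d$ has quotients $C\otimes\cT_d^l$.

\begin{lemma}\label{lem:line}
We have $H^1(\PP^1,\cR_d)=0$ for $d\geqslant1$. Moreover, $R_1$
contains infinitely many elements that are linearly independent over
$R_0$.
\end{lemma}
\begin{proof}
Projecting tensors along $Z\setminus0\to\PP^1$ gives a map
$\cT_d^l\to T_{\PP^1}^{\otimes l}(d)$. An element of its kernel is
divisible by $E$. As $\nu_i(E)=0$ for all $i$, the kernel is
$E\cT_d^{l-1}$.

The map is surjective away from the four points $\PP(Z_i)$. Near such
a point $y_2$ is invertible, $q_1$ projects to a local generator, and
$q_2\equiv-y_1q_1/y_2$ modulo $E$. The generator
$y_1^{\lceil j/2\rceil}q_1^jq_2^{l-j}$ of $\cT$ thus projects to a
tensor vanishing to order $\lceil j/2\rceil+l-j$. The least of these
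orders is $\lceil l/2\rceil$. We obtain exact sequences
$$0\to\cT_d^{l-1}\xrightarrow{\ E\ }\cT_d^l\to
\cO_{\PP^1}\big(d+2l-4\lceil l/2\rceil\big)\to0.$$
The last term is $\cO(d)$ for even $l$ and $\cO(d-2)$ for odd $l$. For
$d\geqslant1$ its first cohomology vanishes. By induction the same is
true for all $\cT_d^l$, for all terms of the order filtration of
$\cR_d$, and for $\cR_d$ itself.

In particular, for each even $l$ we can lift a nonzero section of
$\cO(1)$ to some $\sigma_l\in H^0(\cT_1^l)$, and then to some
$F_l\in R_1$ with leading form $\sigma_l$. No $\sigma_l$ is divisible
by $E$. A nontrivial linear relation between the $F_l$ over
$R_0=C[E]$ would give, on leading forms, a nontrivial relation
$\sum_l a_lE^{e-l}\sigma_l=0$ with $a_l\in C$. For the largest $l$
with $a_l\neq0$ it would follow that $E$ divides $\sigma_l$. So the
$F_l$ are linearly independent.
\end{proof}

\subsection{Lifting the symbols}\label{ss:lift}
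The element $\rho^\vee$ grades the Chevalley--Eilenberg complexes of
$\n$ with coefficients in $\C[V]$ and in $M=\cU(\fl)/\cU(\fl)\n$. We
denote their differentials by $\partial$. Put
$A=M^{\n}=\cD(L/N)^L$. This algebra is graded by weight,
$A=\bigoplus_dA_d$.

\begin{lemma}\label{lem:H1}
For $d\geqslant1$ the component of weight $d$ of $H^1(\n,\C[V])$ is
zero.
\end{lemma}
\begin{proof}
The open sets $\Omega=\{z_1z_2\neq0\}$ and $\Omega'=\{z_3z_4\neq0\}$
cover $Z\setminus0$. Since $z_3,z_4$ are independent on $Z$, the
functions $t_1,t_2$ are coordinates on $N=Z^\perp$. By \eqref{eq:p},
the pair $(p_1,p_2)$ is an $N$-equivariant map $V_\Omega\to N$. So
$\C[V_\Omega]\cong\C[N]\otimes\cR(\Omega)$, and
$H^1(\n,\C[V_\Omega])=0$ by the polynomial Poincar\'e lemma. The same
holds for $\Omega'$.

A cocycle of weight $d$ therefore equals $\partial a$ over $\Omega$
and $\partial a'$ over $\Omega'$, with $a,a'$ of weight $d$. The
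difference $a-a'$ is a section of $\cR_d$ over the intersection. By
Lemma~\ref{lem:line}, $a-a'=b-b'$ with $b\in\cR(\Omega)$ and
$b'\in\cR(\Omega')$. The functions $a-b$ and $a'-b'$ glue to a regular
function on $V_{Z\setminus0}$. It extends to $V$, and its coboundary
is the given cocycle.
\end{proof}

\begin{proposition}\label{prop:lift}
We have $\gr A=R$. Furthermore, $A_d=0$ for $d<0$, and $A_0$ is the
polynomial ring $\cZ(\fl)[\rho^\vee]$.
\end{proposition}
\begin{proof}
For $d\leqslant0$ all claims follow from
Proposition~\ref{prop:vanishing}(b), because $\cZ(\fl)$ and
$\rho^\vee$ lift $C$ and $E$.

Let $d\geqslant1$, and let $F\in R_d$ be a homogeneous polynomial of
degree $e$ on $V$. Choose $u\in M$ of weight $d$ and filtration degree
$e$ with symbol $F$. The cocycle $\partial u$ has filtration degree
$e'<e$. By Lemma~\ref{lem:H1}, its symbol is the coboundary of a
homogeneous polynomial of degree $e'$ and weight $d$. Subtracting a
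lift of that polynomial from $u$ lowers the degree of $\partial u$ and
does not change the symbol of $u$. After finitely many such steps we
have $\partial u=0$, that is, $u\in A_d$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:noeth}}\label{ss:end}
The map $\chi:V\to\Spec C$ is surjective by Lemma~\ref{lem:generic}.
So Lemma~\ref{lem:levi} and Proposition~\ref{prop:lift} give
$\C[T^*X]^G\cong R$ and $\cD(X)^G\cong A$.

The space $R_1$ is spanned by homogeneous polynomials. By
Lemma~\ref{lem:line}, we can choose infinitely many of them that are
linearly independent over $R_0$. Their lifts to $A_1$ are linearly
independent over $A_0$ on either side, as one sees by taking symbols.
Since $A_0$ is a commutative domain, $A_1$ is not finitely generated
as a left or right $A_0$-module.

The algebra $A$ has no negative weights. If the ideal
$\bigoplus_{d>0}A_d$ were finitely generated as a left or right ideal,
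the weight one components of its generators would generate $A_1$ over
$A_0$ on that side. So $A$ is neither left nor right noetherian. The
same argument applies to $R$.

Finally, suppose that $A$ is generated by finitely many elements,
which we may take to be homogeneous for the weight. Let
$a_1,\dots,a_l$ be those of weight one. Then $A_1=\sum_jA_0a_jA_0$.
The subalgebra $\cZ(\fl)$ is central, and
$a_j\rho^\vee=(\rho^\vee-1)a_j$. Hence $A_1=\sum_jA_0a_j$, which we
have shown to be impossible.\qed

\section*{Index of notation}
Lie algebras are written in Fraktur.
\begin{longtable}{p{3cm}p{8.7cm}}
$C$, $\chi$ & the algebra $\C[\fl]^L$ and the map $\fl\to\Spec C$\\
$c(X)$, $\rk X$ & the complexity and the rank of $X$\\
$\cD(X)$ & the algebra of differential operators on $X$\\
$E$ & the invariant $(\rho^\vee,\cdot)$, or the Euler field of $Z$\\
$m_i$ & the size of the orbit $W\omega_i$\\
$N$, $V$ & the subgroup $\tau^{-1}(Z^\perp)\subset U$ and the space
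$\n^\perp\subset\fl$\\
$P_u$ & the unipotent radical of $P$\\
$R$, $\cR$ & the algebra $\C[V]^N$ and its sheaf over $Z$\\
$R_d$, $A_d$ & components of weight $d$\\
$\cT$ & the sheaf of symmetric tensors on $Z$ with $\nu_i\geqslant0$\\
$\cU(\fl)$, $\cZ(\fl)$ & the enveloping algebra and its center\\
$Z_i$, $Z^\circ$ & the hyperplanes $z_i=0$ in $Z$ and their complement\\
$\omega_i$, $\rho^\vee$ & the fundamental coweights of $[\fl,\fl]$ and
their sum
\end{longtable}

\end{document}
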